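\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\mathbf e}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\done}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The Felder--Veselov formula in characteristic $p$]
{Quasi-invariants of Coxeter groups and the Felder--Veselov formula in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Felder--Veselov formula gives the degrees of the $m$-harmonic polynomials of a Coxeter group $G$, or equivalently the Hilbert series of its ring $Q_m$ of quasi-invariants. We find exactly when this formula holds in characteristic $p$. We do so for every $G$ and $m$ when $p$ does not divide $|G|$, and for every $p$ when $G=S_n$. For $S_n$, $n\ge4$, we also determine when $Q_m$ is free over the symmetric polynomials. The answers disprove and replace two conjectures of Ren and Xu.
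\end{abstract}

\maketitle

\section{Introduction}

Consider an irreducible finite Coxeter group $G$ of rank $l$ with reflection representation $V$. Its $N$ reflections $s_\alpha$ are indexed by a set $A$ of linear forms vanishing on the mirrors $\Pi_\alpha$. A {\it multiplicity} is a function $m:A\to\Z$ that depends only on the conjugacy class of $s_\alpha$. Write $S$ for the ring of polynomials on $V$, and $\sigma_i$ for the basic invariants, of degrees $d_i$. For $m\ge0$ the {\it quasi-invariants} \cite{CV} form the ring
\[
Q_m=\{f\in S:\ \alpha^{2m_\alpha+1}\text{ divides }f-s_\alpha f\text{ for all }\alpha\in A\}.
\]
We put $P(Q_m,t)=\prod_i(1-t^{d_i})\sum_d t^d\dim Q_m^d$.

In characteristic zero $Q_m$ is a free $S^G$-module, and $P(Q_m,t)$ is the Poincar\'e polynomial of the space $H_m$ of $m$-harmonic polynomials \cite{EG}. The main theorem of Felder and Veselov \cite{FV} computes it:
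\begin{equation}\label{FV}
P(H_m,t)=\sum_\tau\dim\tau\; t^{d_m(\tau)}P_\tau(t).
\end{equation}
Here $\tau$ runs over the irreducible representations, $P_\tau(t)$ is the graded multiplicity of $\tau$ in the usual harmonic polynomials, and $d_m(\tau)$ is the integer by which $\sum_\alpha m_\alpha(1-s_\alpha)$ acts on $\tau$. Berest and Chalykh \cite{BC} extended this to complex reflection groups.

In characteristic $p$ the formula can fail. Ren and Xu \cite{RX} showed that it fails for $S_n$ if, for some power $q$ of $p$, the fractional part of $m/q$ satisfies
\begin{equation}\label{RX}
\frac1n\le\Big\{\frac mq\Big\}\le\frac{n+1}{2n}-\frac{n-1}{2(n-2)q}.
\end{equation}
They conjectured that it holds in all other cases, in particular for $p>nm$. They also conjectured that $Q_m$ is free for odd $p$. The complete results obtained since then concern rank two: see Wang \cite{W1} and Wang and Yee \cite{WY} for $S_3$, Tsujie and Uchiumi \cite{TU} for the related problem on three lines, and Wang \cite{W2} for the dihedral groups.

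In this paper we treat arbitrary rank. Put
\[
h(m)=d_m(V)=\frac2l\sum_{\alpha\in A}m_\alpha,
\]
so that $h=h(1)$ is the Coxeter number. For $S_n$ we have $h(m)=nm$. If $\bar m_\alpha\in[0,q-1]$ is the residue of $m_\alpha$ modulo $q$, let $\rho_q(m)$ be the multiplicity $\min(\bar m_\alpha,q-1-\bar m_\alpha)$. We call $m\ge0$ {\it admissible} if
\[
h(\rho_q(m))<q\qquad\text{for all } q=p,\,p^2,\,p^3,\dots
\]

\begin{thm}\label{main}
Let the ground field $k$ have characteristic $p$. Assume either that $p\nmid|G|$, or that $G=S_n$ acts on $k^n$ and $p$ is arbitrary. Then $P(Q_m,t)$ is given by \eqref{FV} if and only if $m$ is admissible. In that case $Q_m$ is a free $S^G$-module.
\end{thm}

In particular \eqref{FV} holds under these assumptions whenever $p>h(m)$. In rank two $Q_m$ is free even when the formula fails. For larger symmetric groups this happens only through the Frobenius map.

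\begin{thm}\label{free}
Let $G=S_n$ with $n\ge4$, and let $p$ be any prime. Write $2m+1=p^a(2m_0+1)$ with $p\nmid 2m_0+1$. Then $Q_m$ is free over $S^G$ if and only if $m_0$ is admissible. In that case $P(Q_m,t)=P(H_{m_0},t^{p^a})$.
\end{thm}

For example, take $n=4$, $m=4$ and $p=7$. No $q$ satisfies \eqref{RX}, but $4\rho_7(4)=8\ge7$. So \eqref{FV} fails and $Q_m$ is not free, against both conjectures. The prediction for $p>nm$ is correct.

The plan is as follows. Section \ref{s2} sets up the vector-valued quasi-invariants of \cite{BC}. Section \ref{s3} treats the range $h(m)\le p+1$ by the shift isomorphisms of rational Cherednik algebras \cite{BEG}. The parameters at which these give equivalences modulo $p$ were found in \cite{BE} for $S_n$ and large $p$; we need a sharp bound for all $G$ and obtain it from a trace argument. Section \ref{s4} proves Theorem \ref{main} for $p\nmid|G|$ by induction on the digits of $m$. Section \ref{s5} handles $S_n$ for the remaining primes, and Section \ref{s6} proves Theorem \ref{free}.

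\section{Quasi-invariants with values in $G$-modules}\label{s2}

We may take $k=\overline{\mathbb F}_p$. Let $\OO$ be its ring of Witt vectors and $K$ the fraction field of $\OO$. If $p\nmid|G|$, we identify the irreducible representations over $\mathbb C$, $K$ and $k$. Then $V$ and its invariant form are defined over $\OO$, and the numbers $(\alpha,\alpha)$ are units. For $S_n$ acting on $k^n$ we take $\alpha=x_i-x_{i'}$. In both settings $S^G$ is a polynomial ring with the usual degrees, and $S$ is free over it. Objects are over $k$ unless we say otherwise.

Let $\mm\subset S$ be the ideal of the origin and $\epsilon$ the sign character. For a multiplicity $j$ put $\delta^j=\prod_\alpha\alpha^{j_\alpha}$. The letter $\nu$ always denotes a multiplicity with values in $\{0,1\}$, and $\chi_\nu$ is the character of $\delta^\nu$. If $p\nmid|G|$, then $\e_\nu$ is the corresponding idempotent and $\e=\e_0$.

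For a $G$-module $\tau$ and $j\ge0$ define
\[
E_j(\tau)=\{f\in S\otimes\tau:\ \alpha^{j_\alpha}\text{ divides }(1\otimes(1-s_\alpha))f\text{ for all }\alpha\},
\]
and put $Q_m(\tau)=(Q_m\otimes\tau)^G$. The group acts diagonally on $E_j(\tau)$.

For odd $p$ we also allow negative multiplicities. Write $f=f^+_\alpha+f^-_\alpha$ according to the eigenspaces $\tau^\pm_\alpha$ of $s_\alpha$. Then $E_j(\tau)$ consists of the $f\in S[\delta^{-1}]\otimes\tau$ with $\operatorname{ord}_\alpha f_\alpha^+\ge0$ and $\operatorname{ord}_\alpha f_\alpha^-\ge j_\alpha$. Likewise $Q_m$ consists of the $f\in S[\delta^{-1}]$ whose $s_\alpha$-even part has order $\ge0$ and whose odd part has order $\ge2m_\alpha+1$. Comparing parities gives $Q_m(\tau)=E_{2m}(\tau)^G$ and, for $p\nmid|G|$,
\begin{equation}\label{shift}
\e_\nu E_{2m}(\tau)=\delta^\nu Q_{m-\nu}(\tau).
\end{equation}
Negative values can always be removed, since
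\begin{equation}\label{flip}
Q_m=\delta^{\nu(2m+1)}Q_{m-\nu(2m+1)},\qquad
E_j(\tau)=\delta^{\nu j}E_{j-2\nu j}(\tau\otimes\chi_\nu).
\end{equation}

Suppose that $\tau$ is the reduction of a given $\OO$-lattice. Each of our modules is, in each degree, the kernel of a map of free $\OO$-modules or of its reduction. So the reduction of the module over $\OO$ embeds in the module over $k$, and dimensions can only increase from $K$ to $k$. We say that the module {\it lifts} if the embedding is onto, that is, if the two Hilbert series agree. We call it {\it standard} if it lifts and is free, over $S$ for $E_j$ and over $S^G$ for $Q_m$.

\begin{lemma}\label{descent}
For $m\ge0$, multiplication is an isomorphism $S\otimes_{S^G}Q_m(\tau)\to E_{2m+1}(\tau)$.
\end{lemma}

\pf First let $\tau=kG$, so that $Q_m(\tau)\cong Q_m$. Both sides are reflexive, so it suffices to compare them in codimension one. After \'etale localization $G$ has order at most $2$ there. If $G=\{1,s_\alpha\}$, then $Q_m$ has the basis $1$, $\alpha^{2m}x$, where $x-s_\alpha x=\alpha$. Hence $S\otimes_{S^G}Q_m$ is the module of pairs of polynomials congruent modulo $\alpha^{2m+1}$, as required. For general $\tau$, tensor with $\tau$ and take invariants. This commutes with the flat extension $S^G\subset S$. \done

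For $p\ne2$, the determinant of any $\dim\tau$ elements of $E_j(\tau)$ is divisible by $\prod_\alpha\alpha^{j_\alpha\dim\tau_\alpha^-}$. Cramer's rule therefore gives {\it Saito's criterion}: independent homogeneous elements, $\dim\tau$ in number and of total degree $\sum_\alpha j_\alpha\dim\tau^-_\alpha$, form a basis.

The following result is known \cite{FV,BC}.

\begin{proposition}\label{zero}
In characteristic zero, for every multiplicity $m$ and irreducible $\tau$, we have $E_{2m}(\tau)\cong S\otimes\pi_m(\tau)$, with generators in degree $d_m(\tau)$. Here $\pi_m$ is a permutation of the irreducible representations that preserves dimensions and character values at reflections. It is trivial for $S_n$.
\end{proposition}

\pf By \eqref{flip} we may assume $m\ge0$. It is shown in \cite[Section 4]{FV} that, for $U=\pi_m(\tau)\otimes\epsilon$, the $U$-valued solutions of
\[
\partial_\xi\psi=\sum_\alpha m_\alpha\frac{\alpha(\xi)}{\alpha(x)}(s_\alpha+1)\psi
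\]
are homogeneous polynomials of degree $d_m(\tau)$ and form the $G$-module $\tau\otimes\epsilon$. Let $m_\alpha>0$. A nonzero solution either vanishes on $\Pi_\alpha$ to order $2m_\alpha$, or has nonzero values there in $U^-_\alpha$. The latter is impossible for an $s_\alpha$-invariant solution. So the functions $\psi\mapsto u(\psi(x))$, $u\in U^*$, belong to $E_{2m}(\tau)$. They span a copy of $\pi_m(\tau)$, and Saito's criterion applies. \done

Let $e_i(\sigma)$ be the exponents of the monomials of $P_\sigma(t)$. By \eqref{shift} with $\nu=0$, in characteristic zero the generators of $Q_m(\tau)$ have degrees $d_m(\tau)+e_i(\pi_m\tau)$. By \eqref{shift} with $\nu=1$ and Poincar\'e duality for harmonic polynomials, they also have degrees $d_{m+1}(\tau)-e_i(\pi_{m+1}\tau)$. We record a consequence.

\begin{lemma}\label{refl}
Let $\tau$ be irreducible of dimension $l$, with every $s_\alpha$ acting as a reflection. In characteristic zero the degrees of the generators of $Q_m(\tau)$ add up to $l\,h(m)+N$. They are at most $h(m)+h-1$, with equality for at most one generator.
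\end{lemma}

\pf We have $d_m(\tau)=h(m)$, and $\sum_ie_i(\pi_m\tau)=N$ by Solomon's formula (see \cite{FV}). Moreover $e_i(\pi_{m+1}\tau)\ge1$, with equality at most once. \done

\section{Cherednik algebras and small multiplicities}\label{s3}

In this section and the next, $p\nmid|G|$. Let $C_j(\tau)$ be the quotient of $E_j(\tau)$ by the reduction of its $\OO$-form. Let $G_m$ be the subgroup generated by the $s_\alpha$ with $m_\alpha\neq0$.

\begin{proposition}\label{small}
Let $m\ge0$. Let $M$ be $C_{2m}(\tau)$ or a local cohomology module $H^i_\mm(E_{2m}(\tau))$ with $i<l$.
\begin{enumerate}
\item[(i)] If $h(m)\le p$, then $M=0$. In particular $Q_m$ is standard.
\item[(ii)] If $h(m)=p+1$, then $G_m$ acts trivially on $M$, and $\mm M=0$.
\end{enumerate}
\end{proposition}

Case (ii) will be needed, because $Q_m$ can be standard when neither $E_{2m}$ nor $E_{2m+2}$ is.

\subsection{Dunkl operators and the shift}
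Let $\mathcal A=(S[\delta^{-1}]\otimes k[\partial_1,\dots,\partial_l])\rtimes G$, with the Weyl commutation relations. The rational Cherednik algebra $\HH_c\subset\mathcal A$ is generated by $S$, $G$ and the Dunkl operators
\[
D_\xi=\partial_\xi-\sum_\alpha c_\alpha\frac{\alpha(\xi)}{\alpha}(1-s_\alpha).
\]
The elements $x^agD^b$ form a basis of it, and the same is true over $\OO$. Hence the $\OO$-form of $\HH_c$ is the intersection of its $K$-form with the $\OO$-form of $\mathcal A$. The identity
\begin{equation}\label{sph}
\e_\nu\HH_{c+\nu}\e_\nu=\delta^\nu\,\e\HH_c\e\,\delta^{-\nu}
\end{equation}
holds in characteristic zero \cite[Proposition 4.6 and its proof]{BEG}. It therefore holds over $\OO$ and over $k$.

For $c\ge0$ the algebra $\HH_c$ preserves $E_{2c}(\tau)$ over $\OO$ and over $k$, as in \cite[Section 3]{BC}. Indeed, along $\Pi_\alpha$ only the term of $D_\xi$ with index $\alpha$ is singular. With $\partial_\xi$ it sends $f^-_\alpha=\alpha^{2c_\alpha}u$ to
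\[
\alpha^{2c_\alpha}\big(\partial_\xi u+c_\alpha\alpha(\xi)(u-u\circ s_\alpha)/\alpha\big),
\]
and it keeps $f^+_\alpha$ regular.

By an $\HH_c$-module we mean a graded module that is bounded below and has finite-dimensional components. Up to a shift of degree, the simple modules are in bijection with the irreducible $G$-modules, through their lowest components.

The module $C_{2c}(\tau)$ is of this kind. The \v Cech complex of the invariants $\sigma_i$ gives an action of $\HH_c$ on $H^i_\mm(E_{2c}(\tau))$. Its graded dual is then also a module of this kind, via the anti-automorphism $x\mapsto x$, $D\mapsto-D$, $g\mapsto g^{-1}$. We call these the {\it defect modules} of $c$. By \eqref{shift}, if $Q_c$ is standard, then $\e_\nu$ kills all defect modules of $c+\nu$.

\subsection{A trace argument}
Let $W\subset S$ be the $G$-module of $p$th powers of linear forms. If $2c\le p$, multiplication maps $E_{2c}(\tau\otimes W)$ to $E_{2c}(\tau)$ and commutes with $\HH_c$. Denote the cokernel by $X_c(\tau)$. Whenever both sides are defined, \eqref{shift} gives an identification compatible with \eqref{sph}:
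\begin{equation}\label{X}
\e_\nu X_{c+\nu}(\tau)=\delta^\nu\e X_c(\tau).
\end{equation}

\begin{lemma}\label{trace}
Let $c\ge0$ and $h(c)+h\le p+1$. Assume that $Q_{c'}$ is standard for $0\le c'\le c$. If $\tau$ is irreducible and $\e X_c(\tau)=0$, then $h(c)+h=p+1$ and $\tau=\epsilon$.
\end{lemma}

\pf Each class of reflections has at least $l$ elements. So $2c+1\le p$ and $W\subset Q_c$. As $Q_c$ is a ring, contraction with $\theta\in Q_c(W^*)$ defines a map
\[
\iota_\theta:Q_c(\tau\otimes W)\to Q_c(\tau).
\]
The canonical element $\theta_0\in Q_c(W^*)$ has degree $p$, and $\e X_c(\tau)$ is the cokernel of $\iota_{\theta_0}$. Since $Q_c(\tau)$ is free, $\iota_{\theta_0}$ has an $S^G$-linear section $\eta$ of degree $-p$. Put
\[
\varphi(\theta)=\frac1{\dim\tau}\operatorname{tr}_{S^G}(\iota_\theta\eta).
\]
This is an $S^G$-linear form of degree $-p$ with $\varphi(\theta_0)=1$. So $\theta_0$ belongs to a homogeneous basis of $Q_c(W^*)$. Lemma \ref{refl} forces $p=h(c)+h-1$, and the other basis elements $\theta$ have degree $<p$.

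For those $\theta$ the operator $\iota_\theta\eta$ has negative degree. It is thus strictly triangular in a basis of $Q_c(\tau)$ ordered by degree. It follows that $\det(\iota_\theta\eta)=\varphi(\theta)^{\dim\tau}$ for all $\theta$.

Suppose that $\tau_\alpha^+\ne0$, and let $\nu$ be the indicator of the class of $\alpha$. By Lemma \ref{descent}, some $f\in Q_c(\tau)$ is not identically zero on $\Pi_\alpha$. For $\theta\in Q_{c-\nu}(W^*)$, the element $\theta'=\delta^{2\nu}\theta$ lies in $Q_c(W^*)$ and vanishes on $\Pi_\alpha$. Since $\det(\iota_{\theta'}\eta)f$ lies in the image of $\iota_{\theta'}$, the invariant $\varphi(\theta')$ is divisible by $\alpha$, and hence by $\delta^{2\nu}$.

Thus $\varphi$ extends to a form $Q_{c-\nu}(W^*)\to S^G$. The source is standard; use \eqref{flip} if $c_\alpha=0$. By Lemma \ref{refl} it is generated in degrees $\le p-h(\nu)<p$. So $\varphi=0$, which is false. Hence $\tau^+_\alpha=0$ for all $\alpha$. \done

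\subsection{Proof of Proposition \ref{small}}
We may assume $m\ne0$ and replace $G$ by $G_m$, which changes neither $M$ nor $h(m)$. By the classification of Coxeter groups, $G_m$ is irreducible or of type $A_1^l$. In the second case $E_{2m}(\tau)$ is a sum of principal ideals and $M=0$. So let $l\ge2$ and $m\ge1$. Then $2m\le p$.

We first prove, by induction on $c\ge0$ with $h(c)+h\le p+1$, the following statement.
\begin{itemize}
\item[$(*)$] $Q_c$ is standard, and the $X_c(\tau)$, for irreducible $\tau$, are simple and pairwise non-isomorphic up to shift.
\end{itemize}
For $c=0$ this is clear, since $X_0(\tau)=S/(W)\otimes\tau$ and $S/(W)$ is a simple module over the Weyl algebra.

Assume $(*)$ for $c$ and all smaller multiplicities. The nonzero $\e X_c(\tau)$ are then distinct simple modules over $\e\HH_c\e$. By \eqref{X}, each of them is $\e_\nu L$ for a simple subquotient $L$ of $X_{c+\nu}(\tau)$. Counting simple modules and using Lemma \ref{trace}, we obtain:
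\begin{itemize}
\item[$(**)$] $\e_\nu$ kills at most one simple $\HH_{c+\nu}$-module, and kills none if $h(c)+h\le p$.
\end{itemize}
If it kills none, it kills no nonzero module. Then the defect modules of $c+\nu$ vanish, so $E_{2(c+\nu)}(\tau)$ and $Q_{c+\nu}$ are standard. By \eqref{X} the $X_{c+\nu}(\tau)$ are simple and distinct. Taking for $\nu$ the indicator of one class completes the induction.

Now apply $(**)$ to $c=m-1$ and $\nu=1$. This gives (i).

If $h(m)=p+1$, the trivial representation, with $x$ and $D_\xi$ acting by zero, is an $\HH_m$-module. Indeed $[D_\xi,x]$ acts on it as $(1-h(m))x(\xi)=0$. It is killed by $\e_1$, so it is the only such simple module. All simple subquotients of the defect modules are therefore trivial, and $G$ acts trivially on $M$. Finally, for $v\in M$ we have $\alpha v=s_\alpha(\alpha v)=-\alpha v$, so $\mm M=0$. \done

\section{The Frobenius map and the proof of Theorem \ref{main} for $p\nmid|G|$}\label{s4}

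Let $m\ge0$ and let $q>1$ be a power of $p$. Write
\[
m=qm'+r,\qquad |r_\alpha|\le(q-1)/2,
\]
and let $\nu$ be the indicator of $r_\alpha<0$. Then $m'\ge\nu$. The multiplicity $\rho=\rho_q(m)$ equals $r$ where $\nu=0$, and $-1-r$ where $\nu=1$. We write $\tau^{(q)}$ for the Frobenius twist of $\tau$. It has the same dimension and reflection eigenvalues as $\tau$.

\subsection{Necessity}
We extend the construction of Ren and Xu \cite{RX}. Suppose that $h(\rho)\ge q$. Choose $\tau$ with $\pi_{m'}(\tau)=V\otimes\chi_\nu$. By \eqref{shift} and Proposition \ref{zero}, $Q_{m'-\nu}(\tau)$ contains an element $f\ne0$ of degree $d_{m'}(\tau)-\sum\nu_\alpha+1$. This is true over $K$, hence over $k$. Then $\delta^{\nu(2r+1+q)}f^q$ is a nonzero element of $Q_m(\tau^{(q)})$ of degree
\[
qd_{m'}(\tau)+\sum_\alpha\nu_\alpha(2r_\alpha+1)+q .
\]
On the other hand $\pi_{m+\nu}(\tau^{(q)})\ne\chi_\nu$. So in characteristic zero, by \eqref{shift}, $Q_m(\tau^{(q)})$ vanishes in all degrees up to and including
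\[
d_{m+\nu}(\tau)-\sum_\alpha\nu_\alpha=qd_{m'}(\tau)+\sum_\alpha\nu_\alpha(2r_\alpha+1)+h(\rho).
\]
Here we used that $\dim\tau_\alpha^-$ is $1$ if $\nu_\alpha=0$ and $l-1$ if $\nu_\alpha=1$. Thus $Q_m$ does not lift.

\subsection{Sufficiency}
Let $m$ be admissible. We argue by induction on $h(m)$. Let $q\ge1$ be the least power of $p$ with $2m+1\le pq$. Then $\rho_{pq}(m)=m$, so $h(m)<pq$. If $q=1$, Proposition \ref{small}(i) applies.

Let $q>1$. Then $\rho\le m$ and $\rho\ne m$. Also $\rho$ is admissible: $\rho_{q'}(\rho)=\rho_{q'}(m)$ for $q'\le q$, while $h(\rho)<q$. By induction and \eqref{flip}, $Q_r$ is standard.

\begin{lemma}\label{bound}
We have $h(m')\le p+1$.
\end{lemma}

\pf Since $m'\ge\nu$,
\[
q\,h(m')=h(m)-h(r)\le(pq-1)+h(\nu\rho)+h(\nu)\le pq+q-2+h(m').
\]
So $h(m')\le p+1+(p-1)/(q-1)$. The value $p+2$ would require $q=p$, $h(\nu)=p+2$ and $h(\nu\rho)=p-1$. When there are two classes of reflections, $h$ is even. As $p+2$ is odd, $\nu$ would be supported on one class. Then $h(\nu)$ would divide $h(\nu\rho)$, which is absurd. \done

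Since $|2r+1|\le q$, multiplication by $q$th powers preserves $Q_r$. Let $u\in S$ act on $Q_r$ as $u^q$. This module is finitely generated and maximal Cohen--Macaulay, so it is free. We get an exact functor on graded $S\rtimes G$-modules,
\[
\Phi(M)=(Q_r\otimes_SM)^G,\qquad\text{with}\quad\Phi(S\otimes\sigma)=Q_r(\sigma^{(q)}).
\]

\begin{lemma}\label{Phi}
We have $\Phi(E_{2m'}(\tau))=Q_m(\tau^{(q)})$.
\end{lemma}

\pf By exactness, the left side consists of the $f\in Q_r(\tau^{(q)})$ such that $\alpha^{-2qm'_\alpha}f^-_\alpha$ has coordinates in $Q_r$ for all $\alpha$. Along a mirror other than $\Pi_\alpha$ this is automatic, since the factor is the $q$th power of a regular function. Along $\Pi_\alpha$ the function $f^-_\alpha$ is odd, and the condition says $\operatorname{ord}_\alpha f_\alpha^-\ge2m_\alpha+1$. \done

\begin{lemma}\label{kill}
The functor $\Phi$ kills $C_{2m'}(\tau)$ and $H^i_\mm(E_{2m'}(\tau))$ for $i<l$.
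\end{lemma}

\pf By Proposition \ref{small} and Lemma \ref{bound} we may assume $h(m')=p+1$. It then suffices to show that $Q_r/J$ has no $G_{m'}$-invariants, where $J=\mm^{[q]}Q_r$ and $\mm^{[q]}$ is generated by the $q$th powers of linear forms.

An element of $Q_r^{G_{m'}}$ multiplies $Q_r$ into itself. Indeed, it is even and regular along $\Pi_\alpha$ if $m'_\alpha\ne0$, and otherwise $r_\alpha=m_\alpha\ge0$. So it is enough to prove that $1\in J$.

The ideal $J^G\subset S^G$ has finite codimension and is the image of $Q_r(V^{(q)})$. By Lemma \ref{refl} it has $l$ generators, whose degrees add up to $l(q+h(r))+N$. This is less than $N$, since $h(r)=h(m)-q(p+1)<-q$. If $J^G$ were proper, these generators would form a regular sequence, and their degrees would add up to at least $\sum d_i=N+l$. \done

Apply $\Phi$ to the \v Cech complex of $E_{2m'}(\tau)$. Lemmas \ref{Phi} and \ref{kill} show that $Q_m(\tau^{(q)})$ has no local cohomology below degree $l$, so it is free.

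By Lemma \ref{kill} it also equals $\Phi(\bar E)$, where $\bar E$ is the reduction of the $\OO$-form of $E_{2m'}(\tau)$. Taking an equivariant free resolution, we see that the Hilbert series of $\Phi(\bar E)$ depends only on the graded character of $\bar E$. That character is given by Proposition \ref{zero}. As $Q_r$ is standard, the generators of $Q_m(\tau^{(q)})$ are counted by
\[
t^{qd_{m'}(\tau)+d_r(\tau)}P_{\tau'}(t)=t^{d_m(\tau')}P_{\tau'}(t),\qquad\tau'=\pi_r\big(\pi_{m'}(\tau)^{(q)}\big).
\]
The map $\tau\mapsto\tau'$ is a permutation preserving dimensions. Summation over $\tau$ gives \eqref{FV}. \done

\section{The symmetric group in small characteristic}\label{s5}

From now on $G=S_n$ acts on $k^n$. For $p>n$, Theorem \ref{main} follows from Section \ref{s4} by splitting off the variable $\sum x_i$. The cases $n=2$ and $m=0$ are immediate, so let $n\ge3$ and $m\ge1$.

Put $j=2m+1$ and $Z_j=E_j(kS_n)$. By Lemma \ref{descent}, $Q_m$ lifts, or is free, exactly when $Z_j$ does. We also use
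\[
\D_n=\{(f_1,\dots,f_n)\in S^n:\ (x_i-x_{i'})^j\mid f_i-f_{i'}\}\big/S\cdot(1,\dots,1).
\]
For $n\ge3$ this is $E_j(Y)$, where $Y=k^n/k(1,\dots,1)$. In characteristic zero it is free with generators of degrees $nm+1,\dots,nm+n-1$.

\begin{lemma}\label{local}
If $Z_j$ lifts, or is free, for $S_n$, then the same holds for $S_{n-1}$.
\end{lemma}

\pf The module $Z_j$ is the kernel of the difference map
\[
\bigoplus_{w\in S_n}S\to\bigoplus_{\{w,s_\alpha w\}}S/\alpha^j .
\]
It lifts if and only if the cokernel of this map over $\OO$ has no $p$-torsion. After inverting $u=\prod_{i<n}(x_n-x_i)$, the map becomes a sum of $n$ copies of the one for $S_{n-1}$. The extension $\OO[x_1,\dots,x_{n-1}]\subset\OO[x_1,\dots,x_n,u^{-1}]$ is faithfully flat. \done

Suppose that $m$ is admissible for some $n\ge p$. Then
\begin{equation}\label{digits}
\rho_q(m)\le q/p-1\quad\text{for all }q,
\end{equation}
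so all base $p$ digits of $m$ are $0$ or $p-1$. Hence $(p-1)p^a\le m<p^{a+1}$ for some $a$. For $q=p^{a+2}$ we get
\begin{equation}\label{top}
2m+1\le q\le(p+2)m.
\end{equation}
In particular $n\le p+1$.

\subsection{Necessity}
By Lemma \ref{local} we may take for $n$ the least number for which $m$ is not admissible. Then $n\le p+2$. Choose $q$ with $n\rho_q(m)\ge q$, and write $m=qm'+\bar m$ with $0\le\bar m<q$.

Suppose first that $2\bar m+1\le q$. For $n=p+2$ this can be arranged, by \eqref{top}. Following \cite{RX}, take a non-symmetric $f\in Q_{m'}$ of degree $nm'+1$. Then $f^q\in Q_m$ is non-symmetric of degree $\le nm$. There is no such element in characteristic zero.

Otherwise $n\le p+1$ and $n(q-1-\bar m)\ge q$. Let $\Lambda=k^n\otimes\epsilon$ if $n\le p$, and $\Lambda=Y\otimes\epsilon$ if $n=p+1$. This module is projective. So if $Q_m$ lifts, then $Q_m(\Lambda)$ lifts. In characteristic zero the lowest degree in $Q_m(\Lambda)$ is $N(2m+1)-(nm+n-1)$. Take $f\ne0$ in $Q_{m'}(\Lambda)$ of degree $N(2m'+1)-(nm'+n-1)$. Then $\delta^{2\bar m+1-q}f^q\in Q_m(\Lambda)$ has degree $N(2m+1)-q(nm'+n-1)$, which is smaller. \done

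It remains to prove sufficiency for $n=p$ and $n=p+1$. We fix such an $n$ and an admissible $m$.

\subsection{The reflection module}

\begin{lemma}\label{Dn}
The module $\D_{n'}$ is standard for all $n'\le n$.
\end{lemma}

\pf Put $(a,b)=(m+1,m)$ if $m\equiv-1\pmod p$, and $(a,b)=(m,m+1)$ if $m\equiv0\pmod p$. We claim that for every $q$ there are $a',b'\ge0$ with
\begin{equation}\label{ab}
(a,b)\equiv\pm(a',b')\pmod q,\qquad a'+(n'-1)b'\le q.
\end{equation}
With $\rho=\rho_q(m)$, the natural pair $(a',b')$ is $(\rho+1,\rho)$ or $(\rho,\rho+1)$. The first satisfies \eqref{ab} by admissibility. The second does so for $n'\le p$ by \eqref{digits}. For $n'=p+1$ we have $q\equiv\pm1\pmod{n'}$, so the second can fail only if $n'\rho=q-1$. Then $\rho\equiv-1\pmod p$, and our choice of $(a,b)$ gives the first pair.

We now use induction on $n'$, starting from $\D_1=0$, and write $n$ for $n'$. Filter $\D_n$ by the conditions
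\[
\deg_{x_n}(f_i-f_1)\le a+d\quad(i<n),\qquad \deg_{x_n}(f_n-f_1)\le a+(n-1)b+d.
\]
We show that the term with $d=-1$ is zero. For an element of it, the Taylor coefficients of $F=f_n-f_1$ at $x_n=x_i$ of orders $a,\dots,a+b-1$ vanish, for all $i<n$. This is a square linear system for the coefficients of $x_n^{a},\dots,x_n^{a+(n-1)b-1}$ in $F$. The identity $\binom ed\binom da=\binom ea\binom{e-a}{d-a}$ reduces its determinant to a confluent Vandermonde determinant. Up to sign it equals
\[
\prod_{i=0}^{(n-1)b-1}\binom{a+i}a\ \prod_{i=0}^{b-1}\binom{a+i}a^{1-n}\prod_{i<i'<n}(x_i-x_{i'})^{b^2}.
\]

By Kummer's theorem, the constant has $p$-adic valuation
\[
\sum_q\big(\phi_q((n-1)b)-(n-1)\phi_q(b)\big).
\]
Here $\phi_q(B)$ counts the $i\in[0,B)$ with $\bar a+\bar\imath\ge q$, where bars denote residues modulo $q$. Extend $\phi_q$ to $\Z$ by $\phi_q(B+q)=\phi_q(B)+\bar a$. It equals $0$ on $[0,q-\bar a]$ and $B$ on $[-\bar a,0]$. By \eqref{ab} every term of the sum vanishes. Hence $\deg_{x_n}F<a$. So all $f_n-f_i$ have degree $<j$ in $x_n$ and are zero.

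Taking leading coefficients now embeds $\operatorname{gr}\D_n$ in
\[
x_n^a\D_{n-1}[x_n]\oplus x_n^{a+(n-1)b}S.
\]
This module is free with generators of degrees $nm+1,\dots,nm+n-1$. Dimensions cannot be smaller than in characteristic zero, so the embedding is onto and $\D_n$ is standard. \done

This settles $p=2$, which is also contained in \cite{WY}. Indeed, then $n=3$ and $kS_3=Y\oplus Y\oplus k[S_3/A_3]$, and $E_j(k[S_3/A_3])$ is the module of pairs congruent modulo $\delta^j$. We assume from now on in this section that $p$ is odd.

\subsection{The other Young diagrams}
For a partition $\lambda$, let $Y_\lambda$ be the reduction of the lattice generated by a vector fixed by the Young subgroup $S_\lambda$ in the irreducible representation $\lambda$. By Murphy \cite{Mu}, $kS_n$ has a filtration whose quotients are the $Y_\lambda$. For hooks, $Y_{(n-i,1^i)}=\bigwedge^iY$.

Let $c_i(T)$ be the content of the box containing $i$ in a standard tableau $T$. Young's seminormal form (see \cite{Ram}) is
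\begin{equation}\label{young}
s_iv_T=\frac1r\,v_T+\Big(1+\frac1r\Big)v_{s_iT},\qquad r=c_{i+1}(T)-c_i(T),
\end{equation}
where $s_i=(i,i+1)$ and $v_{s_iT}=0$ if $s_iT$ is not standard.

If all hook lengths of $\lambda$ are at most $p$, then $|r|<p$, so the $v_T$ span a lattice. Every $T$ is reached from the row-reading tableau by steps with $r\le-2$, for which $1+1/r$ is a unit. So the $v_T$ form a basis of $Y_\lambda$. Under $S_{n-1}$ we then have $Y_\lambda=\bigoplus Y_\mu$, where $\mu$ is $\lambda$ with one box removed.

\begin{lemma}\label{pade}
Let $m$ satisfy \eqref{digits}, and let $\lambda$ be a partition of any $n$ with all hook lengths at most $p$. Then $E_{2m}(Y_\lambda)$ is standard and generated in one degree. As a graded $S\rtimes S_{n-1}$-module it is isomorphic to $\bigoplus_\mu E_{2m}(Y_\mu)[x_n]$, with the summands shifted in degree.
\end{lemma}

\pf Put $\gamma_i(T)=m(i-1-c_i(T))$. For a term $x^ev_T$ put $w_i=e_i-\gamma_i(T)$. We prove, by induction on $n$, that every nonzero homogeneous $f\in E_{2m}(Y_\lambda)$ has a term with $w_n\ge0$. The case $n=1$ is trivial.

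Suppose that $f$ has no such term. Let $f^0$ be the sum of its terms with maximal $w_{n-1}+w_n$, and let $s=s_{n-1}$. The sum $\gamma_{n-1}+\gamma_n$ depends only on the shape occupied by $1,\dots,n-2$. So $(sf)^0=sf^0$. The part of $sf$ with given $e_n$ and given position of $n$ lies in some $E_{2m}(Y_\mu)$. By induction, all terms of $sf^0$ have $w_{n-1}\ge0$.

Take a nonzero part of $f^0$ with given $e_1,\dots,e_{n-2}$ and given positions of $1,\dots,n-2$. Set $x_{n-1}=1$ and $x_n=y$. We get a polynomial $F(y)\ne0$ with values in the span of $v_T$ and $v_{sT}$, for some $T$. With $s$ now acting on values only, it has three properties:
\begin{enumerate}
\item[(a)] the coefficient of each $v_{T'}$ in $F$ has degree $<\gamma_n(T')$;
\item[(b)] the coefficient of each $v_{T'}$ in $sF$ is divisible by $y^{\gamma_{n-1}(T')}$;
\item[(c)] $(y-1)^{2m}$ divides $F-sF$.
\end{enumerate}
Let $r=c_n(T)-c_{n-1}(T)$, so that $\gamma_n(T)=\gamma_{n-1}(T)+m(1-r)$. If $r=1$, then (a) and (b) give $F=0$. If $r=-1$, then (a), (b) and (c) give $F=0$.

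Otherwise we may assume $2\le r<p$. Put $b=\gamma_{n-1}(sT)$. Then
\[
\gamma_n(T)=b+m,\qquad\gamma_{n-1}(T)=b+mr,\qquad\gamma_n(sT)=b+mr+m.
\]
Write $F=Bv_T+Cv_{sT}$. By \eqref{young}, the coefficient of $v_T$ in $sF$ is $B'=(B+(r-1)C)/r$. By (b), $y^b$ divides $sF$, and hence $F$. So the exponents of $y^{-b}B$ lie in $[0,m)$, and those of $y^{-b}B'$ lie in $[mr,mr+m)$.

Let $I$ be the set of $2m$ integers in these two intervals. By \eqref{digits}, $m\equiv\pm\rho\pmod q$ with $0\le(r+1)\rho\le q$. So the numbers of elements of $I$ in the residue classes modulo $q$ differ by at most one. This holds for every $q$, and therefore
\[
\det\binom ei_{e\in I,\ 0\le i<2m}=\prod_{e<e'\in I}(e'-e)\Big/\prod_{0\le i<i'<2m}(i'-i)
\]
is prime to $p$. Now (c) gives $B=B'=0$, and so $C=0$. This contradiction proves the claim.

Filter $E_{2m}(Y_\lambda)$ by the maximum of $w_n$. By the claim, leading coefficients embed the associated graded module in $\bigoplus_\mu x_n^{\gamma_n}E_{2m}(Y_\mu)[x_n]$. By induction this is free, with generators in degree $\sum_i\gamma_i(T)=d_m(\lambda)$. By Proposition \ref{zero} the embedding is onto. The identification of the lowest components commutes with $S_{n-1}$, and the lemma follows. \done

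\subsection{End of the proof of Theorem \ref{main}}
We show that $E_j(Y_\lambda)$ is standard for all partitions $\lambda$ of $n$.

For a hook, the exterior products of a basis of $\D_n$ lie in $E_j(\bigwedge^iY)$ and satisfy Saito's criterion. So Lemma \ref{Dn} gives the result.

If $\lambda$ is not a hook, its hook lengths are at most $n-1\le p$. By Lemma \ref{pade}, $Q_m(Y_\lambda)=(S\otimes U)^{S_n}$ up to a shift, where $U$ is the reduction of a lattice in the representation $\lambda$.

For $n=p$ this representation has defect zero. So $U$ is projective and $Q_m(Y_\lambda)$ is standard.

For $n=p+1$ the $S_{n-1}$-invariants of $E_{2m}(Y_\lambda)$ are $\bigoplus_\mu Q_m(Y_\mu)[x_n]$. By the case $n=p$, they are free and they lift. Averaging over the $n$ cosets of $S_{n-1}$ is defined over $\OO$ and splits off $Q_m(Y_\lambda)$, which is therefore standard. In both cases Lemma \ref{descent} passes to $E_j(Y_\lambda)$.

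Finally, Murphy's filtration induces a filtration of $Z_j$ whose quotients embed in the $E_j(Y_\lambda)$. Dimensions cannot be smaller than in characteristic zero, so these embeddings are onto. Thus $Z_j$ is standard. \done

\section{Freeness and the proof of Theorem \ref{free}}\label{s6}

The Frobenius map of $S$ is faithfully flat, and $Z_{pj}$ is the pull-back of $Z_j$ under it. So $Z_{pj}$ is free if and only if $Z_j$ is, and then the degrees of the generators are multiplied by $p$.

In view of Theorem \ref{main}, it remains to prove that $Z_j$ lifts if it is free, provided $n\ge4$ and $p\nmid j$. We may assume $j=2m+1\ge3$. By Lemma \ref{local}, $Z_j$ is free for $S_4$. The three lemmas below, with Theorem \ref{main} for $S_3$, then give the result.

\begin{lemma}
If $Z_j$ is free for $S_4$, then $\D_4$ is free.
\end{lemma}

\pf For odd $p$ the module $Y$ is projective, so $\D_4$ is a summand of $Z_j$.

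Let $p=2$. Then $E=E_j(k[S_4/A_3])$ is a summand of $Z_j$. The projection $S_4/A_3\to S_4/S_3$ gives an exact sequence
\[
0\to E_j(k^4)\to E\to E_j(k^4),
\]
in which the second map sums over the fibres. The two points over $i$ are exchanged by every transposition fixing $i$. So in an element $(u_i)$ of the image, $u_i$ is divisible by $\delta_i^j$, where $\delta_i$ is the Vandermonde product of the three variables other than $x_i$.

In degree $\le3j$ this gives $u_i=c_i\delta_i^j$ with constant $c_i$. Differentiate $u_1-u_2\equiv0\pmod{(x_1-x_2)^j}$ in $x_1$ and set $x_1=x_2$. Since $p\nmid j$, we get $c_2=0$, and likewise all $c_i=0$.

Thus the elements of $E$ of degree $\le3j$ lie in $E_j(k^4)$. They generate a free direct summand of $E$. It has rank $4$, since it contains, for each $i$, the vector with the single nonzero entry $f_i=\prod_{i'\ne i}(x_i-x_{i'})^j$. Hence this summand is $E_j(k^4)=S\oplus\D_4$. \done

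\begin{lemma}
If $\D_4$ is free, then $m$ is admissible for $S_3$.
\end{lemma}

\pf We regard $\D_3$ and $\D_4$ as modules over the rings of polynomials in the differences $x_i-x_{i'}$. Being reflexive in two variables, $\D_3$ is free. Write the degrees of its generators as $(3j\pm g)/2$ with $g\ge0$.

Suppose that $3\rho_q(m)\ge q$, and write $m=qm'+\bar m$. Take $\theta\ne0$ of degree $3m'+1$ in the module $\D_3$ for $m'$. Then $\delta^{\max(0,2\bar m+1-q)}\theta^q\in\D_3$ has degree $\le3m$. So $g\ge3$. We derive a contradiction in three steps. Let $2j+a_i$, $i=1,2,3$, be the degrees of the generators of $\D_4$.

{\it Step 1: $\sum a_i=0$ and $\sum a_i^2=2g^2$.} This is the local-global formula of \cite{ATW}; we recall the argument. Consider the exact sequence
\[
0\to\D_n\to S^{n-1}\to\bigoplus_\alpha S/\alpha^j\to C\to0,
\]
in which $C$ is supported in codimension two. Expand the Hilbert series at $t=1$. The degrees $e_i$ of the generators satisfy $\sum e_i=Nj$, and $\frac12(\sum e_i^2-Nj^2)$ is the sum of the lengths of $C$ along the intersections of codimension two. For $n=3$ this length is $(3j^2+g^2)/4$. For $n=4$ there are four such triple lines, and the double lines contribute nothing.

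{\it Step 2: the $a_i$ are $-g$, $0$, $g$.} Vector fields tangent to all mirrors act on $\D_n$ by differentiating the coordinates. They are generated by the fields $\sum_i\prod_{i'\le d}(x_i-x_{i'})\partial_i$, $1\le d<n$, which raise degrees by at most $n-2$.

Let $v$ be a vector with $\alpha(v)=1$. At a generic point of $\Pi_\alpha$, the module $\D_n$ is spanned by $\alpha^jv$ and the constant vectors in $\Pi_\alpha$. The field $\alpha\partial_v$ acts on $\D_n/\alpha\D_n$ as $j\varpi_\alpha$, where $\varpi_\alpha$ is the projector onto $\alpha^jv$. Recall that $j\ne0$ in $k$.

Take $\alpha=x_1-x_2$ and $u=x_1-x_3$. For $n=3$ the field $\alpha u\partial_1$ shows that $u\varpi_\alpha$ is regular. In a homogeneous basis the entries of $\varpi_\alpha$ are constant multiples of $1$, $u^g$ and $u^{-g}$. Since $g\ge2$, the last kind cannot occur, and $\varpi_\alpha$ is regular. Its image is a direct summand, so it is generated by $u^{(j\pm g)/2}\alpha^jv$ for one choice of sign.

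For $n=4$ it follows that $\varpi_\alpha$ is regular along the two triple lines in $\Pi_\alpha$. It is clearly regular along the double line. So it is an idempotent endomorphism of the free module $\D_4/\alpha\D_4$. Its image is generated by
\[
\big((x_1-x_3)(x_1-x_4)\big)^{(j\pm g)/2}\alpha^jv,
\]
of degree $2j\pm g$. Hence some $a_i$ equals $\pm g$, and Step 1 determines the others.

{\it Step 3.} The degrees of the generators of $\D_4$ are at least $3$ apart. So the flag of submodules which they define is stable under $S_4$ and under the tangent vector fields. Each $\varpi_\alpha$ is then a triangular idempotent of rank one. It has exactly one nonzero diagonal entry, equal to $1$, whose position does not depend on $\alpha$. But at a generic point of the line $x_1=x_2$, $x_3=x_4$, the projectors of these two mirrors have product zero. This is a contradiction. \done

The last step is a flatness argument of the kind used by Koll\'ar \cite{Ko}.

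\begin{lemma}
If $Z_j$ is free for $S_n$ and lifts for $S_3$, then it lifts for $S_n$.
\end{lemma}

\pf Let $M$ be the $\OO$-form of $Z_j$, a reflexive module over $\OO[x_1,\dots,x_n]$. Let $C=Z_j/(M/pM)$. Lifting holds for $S_2$, $S_2\times S_2$ and $S_3$. By localization as in Lemma \ref{local}, $C$ is supported in codimension $\ge3$ in $\operatorname{Spec}S$.

Suppose that $C\ne0$, and localize at a minimal prime of its support. Then $M$ is a module over a regular local ring $R$ of dimension $d\ge4$, and $Z_j$ has depth $\ge3$. For local cohomology at the closed point we get $H^1(M/pM)=C$ and $H^2(M/pM)=0$. Since $H^1(M)=0$, there is an exact sequence
\[
0\to C\to H^2(M)\xrightarrow{\ p\ }H^2(M)\to0.
\]
The module $H^2(M)$ is dual to $\operatorname{Ext}_R^{d-2}(M,R)$. The latter has finite length, because a reflexive module has projective dimension $\le d-3$ away from the closed point. By Nakayama's lemma $H^2(M)=0$. So $C=0$, a contradiction. \done

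\section{Concluding remarks}

Theorem \ref{main} gives the exact range of validity of \eqref{FV}. It does not give the Hilbert series outside that range. For $S_n$ with $n\ge4$, Theorem \ref{free} supplies the series in all free cases. The non-free cases remain open, and we do not know what form the answer should take.

Two extensions seem natural. One is the analogue of Theorem \ref{free} for other groups of rank at least three. The other concerns primes dividing $|G|$ when $G$ is not a symmetric group. There the definition of $Q_m$ depends on the choice of a lattice in $V$.

\end{document}
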